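\documentclass[a4paper,reqno]{article}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\states}{\mathcal{X}}
\newcommand{\gamblesX}{\mathcal{L}(\states)}
\newcommand{\top@class}{}
\newcommand{\lt}{\underline{T}}
\newcommand{\lrate}{\underline{Q}}
\newcommand{\urate}{\overline{Q}}
\newcommand{\rateset}{\mathcal{Q}}
\newcommand{\lh}{\underline{h}}
\newcommand{\uh}{\overline{h}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\vnorm}[1]{\lVert #1\rVert_{\mathrm{v}}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title{Sharp Convergence Rates for Imprecise\\ Continuous-Time Markov Chains}
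\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how quickly an imprecise continuous-time Markov chain on $n$ states settles down. De Bock characterised the ergodicity of such a chain by two reachability conditions. We attach a time $H$ to these conditions, finite exactly when they hold, and prove that the coefficient of ergodicity at time $t$ lies between $1-2t/H$ and $nH/t$. The mixing time is therefore between $H/4$ and $2nH$, and both bounds are optimal up to absolute constants. The upper bound comes from an estimate that needs no assumptions on the chain: the lower expectation of a function with values in $[0,1]$ moves at speed at most $n/(2t)$, whatever the transition rates. We also prove that the total distance it travels is $O(n\log n)$, which is optimal up to the logarithm. With larger constants, the bounds on the speed and the mixing time hold without superadditivity.
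\end{abstract}

\section{Introduction}

Let $Q$ be the intensity matrix of a Markov chain on $n$ states. The signs of its entries decide whether the chain forgets its initial state, but they do not tell us how long this takes. For reversible chains, the time needed is comparable to the largest expected hitting time of a large set \cite{Oliveira,PeresSousi}. Without reversibility this fails: a walk with drift on a cycle hits every set in time of order $n$, yet mixes in time of order $n^2$ \cite{PeresSousi}.

We are interested in the non-linear version of this problem, in which $Q$ is replaced by a lower transition rate operator $\lrate$ and $e^{tQ}f$ by the solution of
\begin{equation}\label{eq:ode}
\frac{d}{dt}\lt_tf=\lrate\lt_tf,\qquad \lt_0f=f.
\end{equation}
The number $\lt_tf(x)$ is the lower expectation of $f(X_t)$, given $X_0=x$, for an imprecise continuous-time Markov chain \cite{KDS,Skulj}. The operator $\lrate$ is called ergodic if $\lt_tf$ converges to a constant for every $f$. The main theorem of De Bock \cite{DeBock16} characterises ergodicity in terms of lower and upper reachability. He conjectured that $\lt_tf$ converges even without ergodicity, and asked for quantitative results.

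The conjecture is proved in the published version of that paper \cite{DeBock17}; for discrete time, see \cite{AkianGaubert,DEP}. On the quantitative side, Erreygers and De Bock \cite{Erreygers} obtained geometric convergence for ergodic chains. Their rate is expressed through a coefficient of ergodicity of a power of $I+\delta\lrate$, which has to be estimated separately. For arbitrary chains, the best uniform estimate that we know of is the Baillon--Bruck bound for non-expansive maps \cite{BaillonBruck,CSV,BCP}. For $0\leq f\leq1$, it says that $\norm{\lrate\lt_tf}=O((\norm{\lrate}/t)^{1/2})$. The corresponding bound for averaged iterations is sharp in $\ell^\infty(\mathbb{N})$ \cite{BravoCominetti}.

Our first contribution is that finite state spaces allow much more. For every $\lrate$ and all $0\leq f\leq1$, Theorems~\ref{theo:speed} and~\ref{theo:length} state that
\begin{equation}\label{eq:intro}
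\norm{\lrate\lt_tf}\leq\frac{n}{2t}
\qquad\text{and}\qquad
\int_0^\infty\norm{\lrate\lt_tf}\,dt\leq32n\ln(32n).
\end{equation}
Neither bound involves the transition rates. The first has the optimal order in both $n$ and $t$. The second strengthens De Bock's convergence theorem to a uniform bound on the length of every trajectory. We know of no earlier statement of either, even for intensity matrices. The closest linear result of which we are aware is that of Norris, Peres and Zhai \cite{NPZ}: in discrete time, a hitting time takes a given value $t>n$ with probability at most $n/t$.

Our second and main contribution, Theorem~\ref{theo:main}, is a quantitative form of De Bock's criterion. We define a reachability time $H$ directly from $\lrate$ and show that the mixing time lies between $H/4$ and $2nH$. His theorem is the statement that the mixing time and $H$ are finite together. The factor $n$ is unavoidable, and the theorem shows that the cycle is, up to a constant, the worst case among all precise and imprecise chains.

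Section~\ref{sec:prelim} fixes our notation. Section~\ref{sec:flows} introduces our main tool, an inequality for the collisions of two copies of a chain, and Section~\ref{sec:speed} derives \eqref{eq:intro} from it. Section~\ref{sec:times} defines reachability times, and Section~\ref{sec:ergodic} presents the main theorem. Section~\ref{sec:general} removes the assumption of superadditivity, and Section~\ref{sec:conclusions} discusses what remains open. All proofs are in Appendix~\ref{app}, arranged by section.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\states$ is a set with $n\geq2$ elements and $\gamblesX$ is the space of real functions on $\states$. We write $\ind{A}$ for the indicator of $A\subseteq\states$, $\ind{x}$ for $\ind{\{x\}}$, and $A^c$ for $\states\setminus A$. We let $\norm{f}\coloneqq\max\abs{f}$ and $\vnorm{f}\coloneqq\max f-\min f$. Probability mass functions are treated as row vectors.

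\begin{definition}[Lower transition rate operator \cite{DeBock16}]
A map $\lrate$ from $\gamblesX$ to itself is a lower transition rate operator if, for all $f,g\in\gamblesX$, $\lambda\geq0$, $\mu\in\reals$ and distinct $x,y\in\states$:
\begin{enumerate}[label=\emph{R\arabic*:},ref=R\arabic*]
\item $\lrate\mu=0$;\label{R1}
\item $\lrate(f+g)\geq\lrate f+\lrate g$;\label{R2}
\item $\lrate(\lambda f)=\lambda\lrate f$;\label{R3}
\item $\lrate\ind{y}(x)\geq0$.\label{R4}
\end{enumerate}
Its conjugate is $\urate f\coloneqq-\lrate(-f)$.
\end{definition}

Let $\rateset$ be the set of matrices $Q$ with $Qf\geq\lrate f$ for all $f$. It is compact and convex, and it consists of intensity matrices by \ref{R1} and \ref{R4}. The Hahn--Banach theorem, applied to each row, provides for every $f$ some $Q\in\rateset$ with $Qf=\lrate f$. Thus $\lrate$ and $\urate$ are the lower and upper envelopes of $\rateset$. In particular, they are Lipschitz continuous and satisfy a comparison principle:
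\begin{enumerate}[label=R\arabic*:,ref=R\arabic*,start=5]
\item if $f-g$ attains its minimum at $x$, then $\lrate f(x)\geq\lrate g(x)$ and $\urate f(x)\geq\urate g(x)$.\label{R5}
\end{enumerate}
Indeed, in that case $Q(f-g)(x)\geq0$ for every intensity matrix $Q$.

We use the following basic facts \cite{DeBock16,Skulj}. Equation~\eqref{eq:ode} has a unique solution on $[0,\infty)$, and for all $s,t,\lambda\geq0$ and $\mu\in\reals$,
\[
\lt_{s+t}=\lt_s\lt_t,\qquad \min f\leq\lt_tf\leq\max f,\qquad \lt_t(\lambda f+\mu)=\lambda\lt_tf+\mu.
\]
When $f$ is clear from the context, we write $u_t\coloneqq\lt_tf$, so that $\dot u_t=\lrate u_t$.

\section{Flows and their collisions}\label{sec:flows}

We will test the trajectory $u$ against the marginal distributions of the chains that are compatible with $\lrate$. Since $t$ is the time that remains until $f$ is evaluated, these distributions evolve towards smaller values of $t$.

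\begin{definition}[Flow]
A flow on an interval $[a,b]$ is a Lipschitz map $t\mapsto p_t$ into the probability mass functions on $\states$ such that, for almost every $t$, there is some $Q\in\rateset$ with $\dot p_t=-p_tQ$.
\end{definition}

Restrictions and time translates of flows are again flows. Moreover, there is always a flow that preserves both the value and the derivative of $u$.

\begin{proposition}\label{prop:optimal}
For all $f\in\gamblesX$, $\tau>0$ and $x\in\states$, there is a flow $p$ on $[0,\tau]$ such that $p_\tau=\ind{x}$ and
\[
p_tu_t=u_\tau(x)\quad\text{and}\quad p_t\dot u_t=\dot u_\tau(x)\qquad\text{for all $t\in[0,\tau]$.}
\]
Consequently, $\norm{\dot u_t}$ is a non-increasing function of $t$.
\end{proposition}

We call such a flow \emph{optimal} for $(f,\tau,x)$. The next result is the key to our upper bounds.

\begin{proposition}[Collision inequality]\label{prop:collision}
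For every $f\in\gamblesX$ and every flow $p$ on $[a,b]\subseteq[0,\infty)$,
\[
\int_a^b\sum_{y\in\states}p_t(y)^2\,\abs{\dot u_t(y)}\,dt\leq\vnorm{f}.
\]
If $[a,b]=[0,\tau]$ and $p$ is optimal for $(f,\tau,x)$, the right-hand side can be replaced by $\vnorm{f}/4$.
\end{proposition}

To see the idea, note that $p_t(y)^2$ is the probability that two independent copies of a chain are both in $y$. As the copies evolve, the expectation of the larger of their two $u$-values cannot decrease. While they are both in $y$, it increases at rate at least $\abs{\dot u_t(y)}$.

\section{The speed and the length of a trajectory}\label{sec:speed}

Two independent copies of a chain on $n$ states coincide with probability at least $1/n$. Propositions~\ref{prop:optimal} and~\ref{prop:collision} turn this observation into a bound on the speed of $u$.

\begin{theorem}\label{theo:speed}
Let $\lrate$ be a lower transition rate operator. Then for all $f\in\gamblesX$ and $t>0$,
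\[
\norm{\lrate\lt_tf}\leq\frac{n}{2t}\vnorm{f}.
\]
\end{theorem}

This bound is not integrable, so it does not imply convergence. To go further, we use that the collision inequality also holds for flows that are not optimal, and in particular for all translates of an optimal one. It follows that a state in which $u$ has already varied a lot cannot carry much mass later on. We keep track of this with a logarithmic potential, in the manner of the potential lemma from online learning \cite{APS}.

\begin{theorem}\label{theo:length}
Let $\lrate$ be a lower transition rate operator. Then for all $f\in\gamblesX$,
\[
\int_0^\infty\norm{\lrate\lt_tf}\,dt\leq32n\ln(32n)\vnorm{f}.
\]
In particular, $\lt_tf$ converges and $t\norm{\lrate\lt_tf}\to0$ as $t\to\infty$.
\end{theorem}

For example, over all time, a lower probability can cross an interval of width $\epsilon$ at most $32n\ln(32n)/\epsilon$ times. In contrast, the distance to the limit admits no general rate.

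\begin{proposition}\label{prop:slow}
Let $\eta\colon[0,\infty)\to[0,\infty)$ tend to zero at infinity. There are a lower transition rate operator on three states and a function $0\leq f\leq1$ such that $\norm{\lt_tf-\lim_{s\to\infty}\lt_sf}\geq\eta(t)$ for all sufficiently large $t$.
\end{proposition}

\section{Reachability times}\label{sec:times}

Let us recall the notions in De Bock's criterion \cite{DeBock16}. Draw an arrow from $y$ to $x\neq y$ if $\urate\ind{x}(y)>0$. A state $x$ is \emph{upper reachable} from $y$ if there is a directed path, possibly of length zero, from $y$ to $x$. A set $A$ is \emph{lower reachable} from $y$ if $y$ belongs to one of the sets
\begin{equation}\label{eq:sets}
A_0\coloneqq A,\qquad A_{k+1}\coloneqq A_k\cup\{z\notin A_k\colon\lrate\ind{A_k}(z)>0\}.
\end{equation}
Let $\states_{\mathrm{1A}}$ be the set of states that are upper reachable from every state. De Bock proved that $\lrate$ is ergodic if and only if
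\begin{equation}\label{eq:debock}
\states_{\mathrm{1A}}\text{ is non-empty and lower reachable from every state.}
\end{equation}
We now measure how long it takes to reach a set.

\begin{definition}[Reachability times]\label{def:times}
For non-empty $A\subseteq\states$, and with $\inf\emptyset=\infty$, let
\begin{align*}
\uh(A)&\coloneqq\inf\{\vnorm{g}\colon\urate g(x)\leq-1\text{ for all }x\notin A\},\\
\lh(A)&\coloneqq\inf\{\vnorm{g}\colon\lrate g(x)\leq-1\text{ for all }x\notin A\}.
\end{align*}
The reachability time of $\lrate$ is
\[
H\coloneqq\max_{\emptyset\neq A\subsetneq\states}\min\{\uh(A),\lh(A^c)\}\in(0,\infty].
\]
\end{definition}

These are the usual Lyapunov function descriptions of hitting times. For an intensity matrix, $\uh(A)$ and $\lh(A)$ both equal the expected hitting time of $A$ from the worst initial state. In general, they play the role of upper and lower expected hitting times; compare \cite{Krak}. Our proofs use only Definition~\ref{def:times}. Clearly $\lh\leq\uh$, and neither increases when $A$ is enlarged.

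\begin{proposition}\label{prop:finite}
For non-empty $A\subseteq\states$, $\uh(A)$ is finite if and only if $A$ is lower reachable from every state. Similarly, $\lh(A)$ is finite if and only if, from every state, some element of $A$ is upper reachable. Furthermore, $H$ is finite if and only if \eqref{eq:debock} holds.
\end{proposition}

\section{Quantitative ergodicity}\label{sec:ergodic}

We measure the remaining influence of the initial state by the coefficient of ergodicity \cite{SkuljHable,Erreygers} and the associated mixing time:
\[
\rho_t\coloneqq\max\{\vnorm{\lt_tf}\colon0\leq f\leq1\},\qquad
\tmix\coloneqq\inf\{t\geq0\colon\rho_t\leq1/2\}.
\]
Then $\vnorm{\lt_tf}\leq\rho_t\vnorm{f}$ for every $f$, and $\rho_{s+t}\leq\rho_s\rho_t$. Two results connect these quantities to reachability times. The first says that large reachability times prevent mixing.

\begin{proposition}\label{prop:lower}
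For every non-empty $A\subsetneq\states$ and every $t>0$,
\[
\vnorm{\lt_t\ind{A}}\geq1-\frac{t}{\uh(A)}-\frac{t}{\lh(A^c)}.
\]
\end{proposition}

The second says that, if $H$ is small, a function that moves slowly is nearly constant.

\begin{proposition}\label{prop:error}
If $H<\infty$, then $\vnorm{g}\leq2H\norm{\lrate g}$ for all $g\in\gamblesX$.
\end{proposition}

Combining an error bound of this kind with a bound on the residual is a known route to geometric convergence. Zurek and Chen \cite{ZurekChen}, for instance, use it for value iteration with the square-root bound of \cite{CSV}. In our setting, the square-root bound would give $\tmix=O(\norm{\lrate}H^2)$. With Theorem~\ref{theo:speed}, the dependence on $H$ becomes linear and $\norm{\lrate}$ disappears.

\begin{theorem}\label{theo:main}
Let $\lrate$ be a lower transition rate operator on $n$ states. Then
\[
1-\frac{2t}{H}\leq\rho_t\leq\frac{nH}{t}\quad\text{for all $t>0$,}
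\qquad\text{and so}\qquad
\frac H4\leq\tmix\leq2nH.
\]
The operator $\lrate$ is ergodic if and only if $H<\infty$. In that case, for all $f\in\gamblesX$ and $t\geq0$,
\[
\Big\lVert\lt_tf-\lim_{s\to\infty}\lt_sf\Big\rVert\leq e^{-\lfloor t/(enH)\rfloor}\vnorm{f}.
\]
\end{theorem}

Together with Proposition~\ref{prop:finite}, this contains De Bock's criterion, which is not used in the proof. The theorem is also informative for an irreducible intensity matrix. One of $A$ and $A^c$ has stationary probability at least $1/2$. Hence $\tmix$ is at most $2n$ times the largest expected hitting time of such a set, with no assumption of reversibility.

Our bounds are attained, up to the factors stated below, by linear examples.

\begin{proposition}\label{prop:sharp}
Let $n\geq3$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For $\lrate f\coloneqq\frac1n\sum_yf(y)-f$, we have $\tmix\leq H<\infty$.
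\item For $\lrate f(x)\coloneqq f(x+1)-f(x)$ on $\mathbb{Z}/n\mathbb{Z}$, we have $H\leq n$ and $\tmix\geq nH/29$. Moreover, there is a non-constant $f$ such that
\[
\sup_{t>0}t\norm{\lrate\lt_tf}\geq\frac{n}{35}\vnorm{f}
\qquad\text{and}\qquad
\int_0^\infty\norm{\lrate\lt_tf}\,dt\geq\frac{n}{13}\vnorm{f}.
\]
\end{enumerate}
\end{proposition}

\section{Operators that are not superadditive}\label{sec:general}

The collision inequality relies on superadditivity. However, a different argument gives the order $n/t$ for every bounded trajectory of a semigroup that is non-expansive in the maximum norm, provided that the trajectory is continuously differentiable.

\begin{theorem}\label{theo:general}
Let $u\colon[0,\infty)\to\gamblesX$ be continuously differentiable, with $D\coloneqq\sup_{s\geq0}\norm{u_s-u_0}<\infty$. Suppose that $t\mapsto\norm{u_{t+s}-u_t}$ is non-increasing for every $s\geq0$. Then $\norm{\dot u_t}\leq2nD/t$ for all $t>0$.
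\end{theorem}

This extends our main theorem to, for example, two-player games, in which $\lrate f(x)$ is a max-min of rows of intensity matrices applied to $f$.

\begin{theorem}\label{theo:games}
Let $\lrate\colon\gamblesX\to\gamblesX$ be a Lipschitz map that satisfies \ref{R1}, \ref{R3} and \ref{R5}, where $\urate f\coloneqq-\lrate(-f)$. Define $\lt_t$, $\rho_t$ and $H$ as before. Then
\[
1-\frac{2t}{H}\leq\rho_t\leq\frac{4nH}{t}\qquad\text{for all $t>0$,}
\]
and $\lrate$ is ergodic if and only if $H<\infty$.
\end{theorem}

Qualitative ergodicity conditions of this two-set type were studied for discrete-time games by Akian, Gaubert and Hochart \cite{AGH}. What we add is the time scale.

\section{Conclusions}\label{sec:conclusions}

The reachability conditions that decide whether an imprecise continuous-time Markov chain is ergodic also determine its mixing time, up to a factor of order $n$ that cannot be reduced. Behind this lies the bound $n/(2t)$ on the speed of its trajectories, which holds for all chains and has the optimal order.

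One of our results falls short of optimality. The largest possible length of a trajectory with $\vnorm{f}=1$ lies between $n/13$ and $32n\ln(32n)$. We conjecture that it is of order $n$, but we have not been able to remove the logarithm. Our argument counts every state in a rapidly mixing group separately, whereas such a group should behave like a single state. A collision inequality for groups of states therefore seems a natural next step.

\appendix
\section{Proofs}\label{app}

We abbreviate $m(t)\coloneqq\norm{\dot u_t}$. Since $u$ is bounded and $\lrate$ is Lipschitz, both $u$ and $\dot u=\lrate u$ are Lipschitz in $t$.

\subsection{Proofs for Section~\ref{sec:flows}}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Let $Q_t$ be the element of smallest Euclidean norm in the non-empty compact convex set $\{Q\in\rateset\colon Qu_t=\lrate u_t\}$. This set consists of the minimisers over $\rateset$ of $\ell_t(Q)\coloneqq\sum_yQu_t(y)$. Hence $Q_t$ is the limit, as $k\to\infty$, of the unique minimisers of $k\ell_t(Q)+\norm{Q}_2^2$. These depend continuously on $t$, so $t\mapsto Q_t$ is bounded and measurable.

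By construction, $\dot u_t=Q_tu_t$. Let $t>0$ be a point at which $\dot u$ is differentiable. Every component of $s\mapsto Q_tu_s-\dot u_s$ is non-negative and vanishes at $s=t$, so its derivative vanishes there. Thus $\ddot u_t=Q_t\dot u_t$ for almost every $t$.

Let $p$ solve the linear equation $\dot p_t=-p_tQ_t$ with $p_\tau=\ind{x}$. After reversing time, this is Kolmogorov's forward equation with bounded measurable intensity matrices. Each $p_t$ is therefore a probability mass function, and $p$ is a flow. The Lipschitz functions $p_tu_t$ and $p_t\dot u_t$ have derivative zero almost everywhere, so they are constant. Finally, if we choose $x$ with $\abs{\dot u_\tau(x)}=m(\tau)$, we obtain
\begin{equation}\label{eq:transport}
m(\tau)\leq\sum_yp_t(y)\abs{\dot u_t(y)}\leq m(t)\qquad\text{for all $t\in[0,\tau]$.}
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collision}]
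Consider the Lipschitz functions
\[
M_t(x,y)\coloneqq\max\{u_t(x),u_t(y)\},\qquad
G(t)\coloneqq\sum_{x,y}p_t(x)p_t(y)M_t(x,y).
\]
For almost every $t\in(a,b)$, all the $M_t(x,y)$ are differentiable and $\dot p_t=-p_tQ$ for some $Q\in\rateset$. Fix such a $t$ and drop it from the notation. With
\[
\alpha(x,y)\coloneqq\sum_{z\neq x}Q(x,z)\big(M(z,y)-M(x,y)\big),
\]
the symmetry of $M$ and the zero row sums of $Q$ give
\begin{equation}\label{eq:Gdot}
\dot G=\sum_{x,y}p(x)p(y)\big[\dot M(x,y)-\alpha(x,y)-\alpha(y,x)\big].
\end{equation}
Suppose that $u(x)\geq u(y)$, where $x=y$ is allowed. The non-negative function $s\mapsto M_s(x,y)-u_s(x)$ vanishes at $t$, so $\dot M(x,y)=\dot u(x)$. Since $M(z,y)\geq u(z)$ and $M(x,y)=u(x)$,
\[
\alpha(x,y)\geq Qu(x)\geq\lrate u(x)=\dot u(x).
\]
Since $M(z,x)\geq u(x)=M(y,x)$, we also have $\alpha(y,x)\geq0$. Hence every bracket in \eqref{eq:Gdot} is non-positive. If $x=y$, both bounds apply to $\alpha(x,x)$, and the bracket is at most
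\[
\dot u(x)-2\max\{\dot u(x),0\}=-\abs{\dot u(x)}.
\]
The integral in the statement is therefore at most $G(a)-G(b)$. This proves the first claim, because $\min f\leq G\leq\max f$.

For an optimal flow, $G(\tau)=u_\tau(x)=p_0f$. With $F(c)\coloneqq p_0\ind{\{f\leq c\}}$, it follows that
\[
G(0)-G(\tau)=\frac12\sum_{y,z}p_0(y)p_0(z)\abs{f(y)-f(z)}
=\int_{\min f}^{\max f}F(c)\big(1-F(c)\big)\,dc\leq\frac{\vnorm{f}}{4}.\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:speed}}

Theorems~\ref{theo:speed} and~\ref{theo:length} are trivial for constant $f$. By homogeneity, we may assume in their proofs that $\vnorm{f}=1$.

\begin{proof}[Proof of Theorem~\ref{theo:speed}]
Fix $t_0>0$, and let $K$ be the maximum of $tm(t)$ over $[0,t_0]$, attained at $\tau$. We may assume that $K>0$. Take an optimal flow on $[0,\tau]$ that satisfies \eqref{eq:transport}. For $0<t\leq\tau$, the Cauchy--Schwarz inequality gives
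\[
m(\tau)^2\leq\Big(\sum_y\abs{\dot u_t(y)}\Big)\Big(\sum_yp_t(y)^2\abs{\dot u_t(y)}\Big)
\leq\frac{nK}{t}\sum_yp_t(y)^2\abs{\dot u_t(y)}.
\]
Multiply by $t$ and integrate over $[0,\tau]$. By Proposition~\ref{prop:collision}, $K^2/2\leq nK/4$. Hence $t_0m(t_0)\leq K\leq n/2$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $\vnorm{f}=1$ and $W_\tau(y)\coloneqq1+\int_0^\tau\abs{\dot u_t(y)}\,dt$. Then every flow $p$ on $[\tau/2,\tau]$ satisfies
\[
\int_{\tau/2}^\tau\sum_yp_s(y)^2W_\tau(y)\,ds\leq2\tau.
\]
\end{lemma}
\begin{proof}
The constant term of $W_\tau$ contributes at most $\tau/2$. In the remaining double integral, substitute $s=t+\sigma$. This gives
\[
\int_{-\tau/2}^{\tau}\int_{I_\sigma}\sum_yp_{t+\sigma}(y)^2\abs{\dot u_t(y)}\,dt\,d\sigma,
\qquad I_\sigma\coloneqq[0,\tau]\cap[\tau/2-\sigma,\tau-\sigma].
\]
For each $\sigma$, the map $t\mapsto p_{t+\sigma}$ is a flow on $I_\sigma$. By Proposition~\ref{prop:collision}, the inner integral is at most $1$, so the double integral is at most $3\tau/2$.
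\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:length}]
For $\tau>0$, put $k(\tau)\coloneqq\tau m(\tau)$ and $\Phi(\tau)\coloneqq\sum_y\ln W_\tau(y)$. Since $m$ is non-increasing and $1-r\leq-\ln r$ for $r>0$,
\begin{align*}
\int_{\tau/2}^\tau\sum_y\frac{\abs{\dot u_t(y)}^2}{W_\tau(y)}\,dt
&\leq m(\tau/2)\sum_y\frac{W_\tau(y)-W_{\tau/2}(y)}{W_\tau(y)}\\
&\leq m(\tau/2)\big(\Phi(\tau)-\Phi(\tau/2)\big).
\end{align*}
Take an optimal flow on $[0,\tau]$ that satisfies \eqref{eq:transport}. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:weights},
\[
\Big(\frac\tau2m(\tau)\Big)^2
\leq\Big(\int_{\tau/2}^\tau\sum_yp_t(y)\abs{\dot u_t(y)}\,dt\Big)^2
\leq2\tau\,m(\tau/2)\big(\Phi(\tau)-\Phi(\tau/2)\big).
\]
In other words, $k(\tau)^2\leq16k(\tau/2)(\Phi(\tau)-\Phi(\tau/2))$. By the inequality of the arithmetic and geometric means,
\begin{equation}\label{eq:recursion}
k(\tau)\leq\tfrac12k(\tau/2)+8\big(\Phi(\tau)-\Phi(\tau/2)\big).
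\end{equation}

Fix an integer $J$ and let $S\coloneqq\sum_{j=-\infty}^Jk(2^j)$, which is finite because $m\leq m(0)$. Summing \eqref{eq:recursion} over $\tau=2^j$ with $j\leq J$ gives $S\leq S/2+8\Phi(2^J)$. Let $L\coloneqq\int_0^{2^J}m(t)\,dt$. Then $L\leq S$ because $m$ is non-increasing, and $W_{2^J}\leq1+L$. Hence
\[
L\leq16\Phi(2^J)\leq16n\ln(1+L).
\]
By concavity, $\ln(1+L)\leq\ln(32n)+(1+L)/(32n)-1$. It follows that $L\leq16n\ln(32n)+L/2$. Letting $J\to\infty$ proves the bound.

Finally, $u_t$ converges because $\dot u$ is integrable, and $tm(t)\leq2\int_{t/2}^tm(s)\,ds\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Choose $0<t_1<t_2<\cdots$, tending to infinity, such that $\eta(t)\leq2^{-i-2}$ for $t\geq t_i$. Put $r_i\coloneqq(\ln2)/t_i$. On $\states=\{a,b,c\}$, define $\lrate g(a)\coloneqq\lrate g(b)\coloneqq0$ and
\[
\lrate g(c)\coloneqq\inf_{i\geq1}r_i\big[(1-2^{-i})g(a)+2^{-i}g(b)-g(c)\big].
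\]
Then \ref{R1}--\ref{R4} hold. For $f=\ind{\{b,c\}}$, the function $v(t)\coloneqq u_t(c)$ satisfies $v(0)=1$ and $\dot v=-\sup_ir_i(v-2^{-i})$. The supremum is continuous in $v$, and it lies in $(0,r_1v]$ when $v>0$. Hence $v$ is positive and decreases to zero.

While $v\leq2^{-i}$, the terms with index at most $i$ are non-positive, so $\dot v\geq-r_iv$. The descent from $2^{-i}$ to $2^{-i-1}$ therefore takes time at least $t_i$, and so $v(t_i)\geq2^{-i-1}$. For $t\in[t_i,t_{i+1}]$, we conclude that $v(t)\geq2^{-i-2}\geq\eta(t)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:times}}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $S\in\{\lrate,\urate\}$, and define the sets $A_k$ as in \eqref{eq:sets}, with $S$ in place of $\lrate$. We claim that the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item some $G\in\gamblesX$ satisfies $SG\geq1$ on $A^c$;
\item $A_r=\states$ for some $r$.
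\end{enumerate}
Assume (a), suppose that $A_k\neq\states$, and let $y$ maximise $G$ on $A_k^c$. Then $\vnorm{G}\ind{A_k}-G$ attains its minimum at $y$. By \ref{R5}, $\vnorm{G}\,S\ind{A_k}(y)\geq SG(y)\geq1$, so $y\in A_{k+1}$. This proves (b).

Assume (b), and let $G\coloneqq\sum_{l<r}\epsilon^l\ind{A_l}$ with $\epsilon>0$. If $y\in A_{k+1}\setminus A_k$, then $\sum_{l<k}\epsilon^l\ind{A_l}$ attains its minimum at $y$. By \ref{R5},
\[
SG(y)\geq\epsilon^kS\Big(\ind{A_k}+\sum_{k<l<r}\epsilon^{l-k}\ind{A_l}\Big)(y).
\]
By continuity, this is positive for small $\epsilon$. There are finitely many $y$, so a multiple of $G$ satisfies (a).

For $S=\lrate$, taking $g=-G$ shows that (a) means $\uh(A)<\infty$, while (b) means that $A$ is lower reachable from every state. For $S=\urate$, (a) means $\lh(A)<\infty$. Furthermore, for non-empty $C$ and $y\notin C$,
\[
\max_{z\in C}\urate\ind{z}(y)\leq\urate\ind{C}(y)\leq\sum_{z\in C}\urate\ind{z}(y).
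\]
Thus $\urate\ind{C}(y)>0$ exactly when there is an arrow from $y$ into $C$, and (b) means that every state has a path to $A$. This proves the first two statements.

Suppose that \eqref{eq:debock} holds, and let $\emptyset\neq A\subsetneq\states$. If $A^c$ meets $\states_{\mathrm{1A}}$, then $\lh(A^c)<\infty$. Otherwise, $\uh(A)\leq\uh(\states_{\mathrm{1A}})<\infty$. Hence $H<\infty$.

Conversely, suppose that $H<\infty$. Let $A$ be a strongly connected component of the graph with no outgoing arrows. If $A=\states$, then \eqref{eq:debock} is trivial. Otherwise $\lh(A^c)=\infty$, which forces $\lh(A)\leq\uh(A)<\infty$. Every state then has a path to $A$, so $A\subseteq\states_{\mathrm{1A}}$ and $\uh(\states_{\mathrm{1A}})\leq\uh(A)<\infty$. This is \eqref{eq:debock}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:ergodic}}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $u_s\coloneqq\lt_s\ind{A}$, $a\coloneqq\min u_t$ and $b\coloneqq\max u_t$. It suffices to prove that $a\leq t/\uh(A)$ and $1-b\leq t/\lh(A^c)$.

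Suppose that $a>0$, and take $0<\epsilon<a/t$. The function
\[
G(y)\coloneqq\max_{0\leq s\leq t}\big(u_s(y)-\epsilon s\big)
\]
takes values in $[0,1]$. For $x\notin A$, we have $u_0(x)=0<u_t(x)-\epsilon t$. The maximum that defines $G(x)$ is therefore attained at some $s>0$, where $\dot u_s(x)\geq\epsilon$. Since $G-u_s$ attains its minimum $-\epsilon s$ at $x$, \ref{R5} gives $\lrate G(x)\geq\dot u_s(x)\geq\epsilon$. The function $-G/\epsilon$ now shows that $\uh(A)\leq1/\epsilon$. Letting $\epsilon\to a/t$ gives the first inequality.

Suppose that $b<1$, and take $0<\epsilon<(1-b)/t$. The function
\[
G(y)\coloneqq\min_{0\leq s\leq t}\big(u_s(y)+\epsilon s\big)
\]
again takes values in $[0,1]$. For $x\in A$, the minimum is attained at some $s>0$, where $\dot u_s(x)\leq-\epsilon$. Since $u_s-G$ attains its minimum at $x$, \ref{R5} gives $\lrate G(x)\leq-\epsilon$. Hence $\lh(A^c)\leq1/\epsilon$, and the second inequality follows.
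\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
We may assume that $g$ is not constant. Let $c\coloneqq(\max g+\min g)/2$ and $A\coloneqq\{g\geq c\}$, so that $\emptyset\neq A\subsetneq\states$. Fix $\epsilon>\norm{\lrate g}$.

Suppose that $\urate w\leq-1$ on $A^c$, and let $x$ minimise $g+\epsilon w$. By \ref{R5}, $\lrate g(x)\geq-\epsilon\urate w(x)$, which forces $x\in A$. Comparing $x$ with a minimiser of $g$ gives
\[
c+\epsilon\min w\leq g(x)+\epsilon w(x)\leq\min g+\epsilon\max w.
\]
Hence $\vnorm{g}\leq2\epsilon\vnorm{w}$, and so $\vnorm{g}\leq2\epsilon\uh(A)$.

Suppose instead that $\lrate w\leq-1$ on $A$, and let $x$ minimise $\epsilon w-g$. By \ref{R5}, $\lrate g(x)\leq\epsilon\lrate w(x)$, which forces $x\notin A$. Comparing $x$ with a maximiser of $g$ gives
\[
\epsilon\min w-c\leq\epsilon w(x)-g(x)\leq\epsilon\max w-\max g.
\]
Hence $\vnorm{g}\leq2\epsilon\lh(A^c)$.

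Together, these bounds yield $\vnorm{g}\leq2\epsilon H$. Now let $\epsilon$ decrease to $\norm{\lrate g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $A$ attain the maximum in the definition of $H$. By Proposition~\ref{prop:lower},
\[
\rho_t\geq\vnorm{\lt_t\ind{A}}\geq1-2t/H.
\]
If $H=\infty$, then $\vnorm{\lt_t\ind{A}}=1$ for all $t$. In that case $\lrate$ is not ergodic, $\tmix=\infty$, and the upper bounds are trivial.

If $H<\infty$, then Proposition~\ref{prop:error} and Theorem~\ref{theo:speed} give
\[
\vnorm{\lt_tf}\leq2H\norm{\lrate\lt_tf}\leq\frac{nH}{t}\vnorm{f}.
\]
So $\rho_t\leq nH/t$, and the bounds on $\tmix$ follow. In particular $\rho_{enH}\leq1/e$, and submultiplicativity gives $\rho_t\leq e^{-\lfloor t/(enH)\rfloor}$. The intervals $[\min\lt_tf,\max\lt_tf]$ are nested and have length at most $\rho_t\vnorm{f}$. They therefore shrink to a single number, which is the limit of $\lt_tf$ and lies within $\rho_t\vnorm{f}$ of every value of $\lt_tf$.
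\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) Here $\rho_t=e^{-t}$, so $\tmix=\ln2$ and $H$ is finite. Since $\lrate g=\urate g\geq-\vnorm{g}$, we have $H\geq1$.

(ii) For non-empty $A$, let $g(x)$ be the number of forward steps from $x$ to $A$. Then $\urate g=-1$ on $A^c$ and $\vnorm{g}<n$, so $H\leq n$.

Put $\omega\coloneqq e^{2\pi i/n}$, $z\coloneqq\omega-1$ and $\gamma\coloneqq-\operatorname{Re}z=2\sin^2(\pi/n)$. For $f(x)\coloneqq\operatorname{Re}\omega^x$, we have $\vnorm{f}\leq2$ and $u_t(x)=\operatorname{Re}(e^{zt}\omega^x)$. Every complex number $c$ satisfies $\max_x\operatorname{Re}(c\omega^x)\geq\abs{c}\cos(\pi/n)$. Since $\abs{z}=2\sin(\pi/n)$, it follows that
\[
m(t)\geq\cot(\pi/n)\,\gamma e^{-\gamma t}\geq\frac{n}{2\pi}\gamma e^{-\gamma t}.
\]
Taking $t=1/\gamma$ gives the first displayed bound because $4\pi e<35$. Integrating gives the second because $4\pi<13$.

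Likewise, $2\rho_t^k\geq\vnorm{u_{kt}}\geq2\cos(\pi/n)e^{-\gamma kt}$ for every positive integer $k$, so $\rho_t\geq e^{-\gamma t}$. Hence
\[
\tmix\geq\frac{\ln2}{\gamma}\geq\frac{n^2\ln2}{2\pi^2}\geq\frac{nH}{29}.\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:general}}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
Dividing $\norm{u_{t+s}-u_t}$ by $s$ and letting $s\to0$ shows that $m$ is non-increasing. Fix $\tau>0$ with $m(\tau)>0$. For $0<\lambda<m(\tau)$ and $t\in[0,\tau]$, define
\begin{align*}
g_\lambda(t)&\coloneqq\max_{s\geq0}\big(\norm{u_{t+s}-u_t}-\lambda s\big),\\
\delta(t,\lambda)&\coloneqq\min\big\{\abs{\dot u_t(x)}-\lambda\colon x\in\states,\ \abs{\dot u_t(x)}\geq\lambda\big\}.
\end{align*}
Both are well defined, because $\norm{u_{t+s}-u_t}\leq D$ and $m(t)>\lambda$. The function $g_\lambda$ is non-increasing and takes values in $(0,D]$.

Let $t\in(0,\tau)$ be a point at which $g_\lambda$ is differentiable. Choose $s$, $x$ and a sign $\sigma$ such that $g_\lambda(t)=\sigma(u_{t+s}(x)-u_t(x))-\lambda s$. Then $s>0$, since $g_\lambda(t)>0$. For $r$ near $t$,
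\[
g_\lambda(r)\geq\sigma\big(u_{t+s}(x)-u_r(x)\big)-\lambda(t+s-r),
\]
with equality at $r=t$. Hence $-\dot g_\lambda(t)=\sigma\dot u_t(x)-\lambda$. The left-hand side is non-negative, so $\sigma\dot u_t(x)=\abs{\dot u_t(x)}\geq\lambda$ and $-\dot g_\lambda(t)\geq\delta(t,\lambda)$. As $g_\lambda$ is monotone, it follows that
\[
\int_0^\tau\delta(t,\lambda)\,dt\leq g_\lambda(0)-g_\lambda(\tau)\leq D.
\]

Now fix $t\leq\tau$. At least one of the $n$ numbers $\abs{\dot u_t(x)}$ is not below $m(\tau)$, so these numbers cut $(0,m(\tau))$ into at most $n$ intervals. On an interval of length $\ell$, the integral of $\delta(t,\cdot)$ is at least $\ell^2/2$. By the Cauchy--Schwarz inequality,
\[
\int_0^{m(\tau)}\delta(t,\lambda)\,d\lambda\geq\frac{m(\tau)^2}{2n}.
\]
Tonelli's theorem now gives $\tau m(\tau)^2/(2n)\leq Dm(\tau)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:games}]
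Since $\lrate$ is Lipschitz, \eqref{eq:ode} has unique global solutions, which define a semigroup. Applying \ref{R5} to $f$ and $f+\mu$, in both orders, gives $\lrate(f+\mu)=\lrate f$. Together with \ref{R3}, this implies that $\lt_t(\lambda f+\mu)=\lambda\lt_tf+\mu$ for $\lambda\geq0$.

Let $u$ and $v$ be two solutions. The right derivative of $\min(u_t-v_t)$ equals $\lrate u_t(x)-\lrate v_t(x)$ for some minimiser $x$, and this is non-negative by \ref{R5}. So $\min(u_t-v_t)$ is non-decreasing and, by symmetry, $\norm{u_t-v_t}$ is non-increasing. Constants are solutions by \ref{R1}, so $\min f\leq\lt_tf\leq\max f$. Theorem~\ref{theo:general} therefore applies with $D\leq\vnorm{f}$ and gives $\norm{\lrate\lt_tf}\leq2n\vnorm{f}/t$.

The proofs of Propositions~\ref{prop:lower} and~\ref{prop:error} use only \ref{R3}, \ref{R5} and the bounds $\min f\leq\lt_tf\leq\max f$, so they remain valid. We conclude as in the proof of Theorem~\ref{theo:main}, with $2n$ in place of $n/2$.
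\end{proof}

\end{document}
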